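\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Proof}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{All Higgs--Chern--Simons densities from dimensional descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Higgs--Chern--Simons densities in $d$ dimensions descend from the $n$-th Chern--Pontryagin density. For every compact gauge group and every Higgs multiplet, the Higgs dependent terms that occur are exactly those of degree at most $N=2n-d-1$ in the Higgs field. All of them are obtained on the sphere $S^N$ from one closed formula. If the gauge field is kept in the defining representation and the internal space is varied instead, all single trace terms of degree $w$ are obtained once $N\ge d+w$. This threshold is sharp in general, and below it we give the exact number of independent descendants.
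\end{abstract}

\section{Introduction}

The question answered in these notes is which densities can be obtained from the $n$-th Chern--Pontryagin (CP) density
\begin{equation}\label{CP}
\ch_n(\cF)=\frac1{n!}\Big(\frac{i}{2\pi}\Big)^n\Tr\cF^n
\end{equation}
by descent over a compact space $K^N$ of dimension
\[
N=2n-d-1\ge1 .
\]
Integration over $K^N$ leaves a total divergence $\cC=\dd\Omega$ in $d+1$ dimensions, built from a gauge field and a Higgs field. The $d$-form $\Omega$ is a Higgs--Chern--Simons (HCS) density. The spacetime dimension $d\geq 1$ may be odd or even.

These densities were introduced by Radu and Tchrakian \cite{RT,T10}, for $K^N=S^N$ and an isovector Higgs field, with explicit expressions for $n=3,4$. Tchrakian \cite{T15} extended the field content to adjoint and bifundamental multiplets of unitary groups, and noted the absence of a general formula. Szabo and Valdivia \cite{SV} treated all $n$ and the classical bulk groups, for $K^N=S^2$. Solitons of the resulting models in $3+1$ dimensions were constructed numerically in \cite{NRT,NT}. These works compute the outcome of particular descents. To our knowledge, the set of all possible outcomes has not been determined. We obtain three results.
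\begin{itemize}
\item Theorem 1 is a closed formula for the spherical HCS density, for all $n$ and $d$. It supplies a term missing from the $n=4$, $d=3$ density of \cite{RT,T15}.
\item Theorem 2 characterises all descendants of \eqref{CP}, for any compact gauge group and any Higgs multiplet. Every gauge invariant polynomial $d$-form of Higgs degree at most $N$ occurs, up to a total derivative, and the sphere suffices. No internal space yields a higher degree.
\item Theorem 3 treats descents in which a unitary gauge field stays in its defining representation. At each Higgs degree $w$, the map from internal data to HCS densities has maximal rank. This gives the threshold $N=d+w$ and an exact count.
\end{itemize}

Several ingredients are borrowed. We use the transgression formula \cite{CS}, and the Poincar\'e lemma in its equivariant \cite{GS} and cyclic \cite{Ko} versions. Theorem 1 identifies the spherical densities with transgression forms of Quillen's superconnections \cite{Q}, which are familiar from anomalies and tachyon actions \cite{KS,Ra}. The torus reduction below is of the kind that underlies the couplings of Myers \cite{M}.

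The closest precedent of Theorem 2 is the lemma of Simons and Sullivan \cite{SS}, in the form given by Pingali and Takhtajan \cite{PT}: every exact even form on a manifold is the Chern character form of a connection on a trivial bundle, minus its rank. There the connection is unrestricted. Here it must be spherically symmetric, gauge covariant, and affine in the Higgs field.

Our results concern densities. We do not construct solitons, and we do not claim that solutions for a restricted Higgs multiplet solve the bulk field equations.

\section{Dimensional reduction of gauge fields}

Let $G$ be a compact Lie group with Lie algebra $\mathfrak g$. Let $A$ be a $G$-connection with curvature $F=\dd A+A^2$, and let the Higgs field $\phi$ take values in a finite dimensional real representation $Y$. Wedge products are understood. The \emph{Higgs degree} counts factors of $\phi$ and $D\phi$ together.

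\subsection{Descent over $K^N$}\label{general}

A \emph{descent} consists of the following data:
\begin{itemize}
\item a closed oriented manifold $K$ of dimension $N$;
\item a Hermitian vector bundle $W\to K$ with a fibrewise unitary action of $G$, and a unitary connection $\omega$ commuting with $G$;
\item a $G$-equivariant linear map $\phi\mapsto\Psi=\phi^i\Psi_i$ from $Y$ to the anti-Hermitian $\End W$-valued one-forms on $K$.
\end{itemize}
Write $R$ and $\nabla$ for the curvature and covariant exterior derivative of $\omega$. The bulk connection is the value at $t=1$ of
\begin{equation}\label{bulk}
\cA_t=A+\omega+t\Psi,\qquad
\cF_t=F+R+t\,D\phi^i\,\Psi_i+t\,\phi^i\nabla\Psi_i+t^2\Psi^2 .
\end{equation}
The descendant is $\cC=\int_K\ch_n(\cF)$, where $\cF=\cF_1$ and forms on $K$ are placed on the right before integration. The transgression formula gives
\begin{equation}\label{trans}
\int_K\Tr\cF^n=\int_K\Tr(F+R)^n+\dd\Big[n\int_0^1\dd t\int_K\Tr\Psi\,\cF_t^{\,n-1}\Big].
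\end{equation}
The bracket is gauge invariant.

Two restrictions follow. First, each Higgs factor in \eqref{bulk} carries at least one form degree along $K$, so $\cC$ has Higgs degree at most $N$. Second, decompose $W=\bigoplus_vE_v\otimes V_v$, with $E_v$ irreducible representations of $G$ and $V_v$ bundles on $K$. The Higgs independent part of $\cC$ vanishes for even $d$, and for odd $d$ it equals
\begin{equation}\label{pure}
\sum_v\ch_{(d+1)/2}(F_{E_v})\int_K\ch_{N/2}(V_v).
\end{equation}

\subsection{Descent over $S^N$}

Let $S^N$ have radius $1/\eta$, coframe $e^I$, spinor bundle $\Sigma$ and spin connection $\omega$. With Hermitian gamma matrices, the one-form $\theta=\frac12\Gamma_Ie^I$ satisfies
\[
\nabla\theta=0,\qquad R=\eta^2\theta^2 .
\]
Let $E$ be a unitary representation of $G$, and let $\Phi$ be an anti-Hermitian matrix on $E$.

For odd $N$ take $W=E\otimes\Sigma$ and put $\gamma=1$. For even $N$ take $E=E_+\oplus E_-$, with $\gamma=\pm1$ on the subrepresentations $E_\pm$. In this case require $\gamma\Phi=-\Phi\gamma$ and take $W=E_+\otimes\Sigma_+\oplus E_-\otimes\Sigma_-$. In both cases the symmetric ansatz of \cite{RT}, based on \cite{Sch}, reads
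\begin{equation}\label{sphere}
\cA=A+\omega+\Phi\,\theta,\qquad
\cF=F+D\Phi\,\theta+(\eta^2+\Phi^2)\,\theta^2 .
\end{equation}

A multiplet $\phi$ is inserted by setting
\begin{equation}\label{affine}
\Phi=X_0+X(\phi),
\end{equation}
where $X$ is linear and equivariant, and $X_0$ is a constant matrix commuting with $G$. The isovector of \cite{RT} is an example with $X_0=0$. Absorbing $X_0\theta$ into $\omega$ shows that \eqref{affine} always defines a descent in the sense of Section \ref{general}.

\subsection{Descent in the defining representation}

Let $G=\prod_vU(r_v)$, where $v$ runs over the vertices of a finite quiver. Each arrow $a$ carries a bifundamental Higgs field $\Phi_a$, which is adjoint if $a$ is a loop. Each arrow has a reverse $\bar a$, with $\Phi_{\bar a}=-\Phi_a^\dagger$, and a loop may be its own reverse. We call a descent \emph{defining} if
\begin{equation}\label{defining}
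W=\bigoplus_v\mathbb C^{r_v}\otimes V_v,\qquad
\Psi=\sum_a\Phi_a\otimes\theta_a,\qquad \theta_{\bar a}=\theta_a^\dagger .
\end{equation}
The bundles $V_v$, their connections, and the one-forms $\theta_a$ mapping between them are arbitrary.

This class contains the symmetric reductions of unitary gauge fields over compact oriented coset spaces, where the $V_v$ are irreducible homogeneous bundles. It also contains the translation invariant descents over the torus $T^N$, where the $V_v$ are trivial and $\omega,\theta_a$ have constant coefficients.

\section{Higgs--Chern--Simons terms}

We first describe the candidate densities, without reference to a descent. Consider the $G$-invariant polynomials in the graded commuting symbols $\phi$, $D\phi$, $F$. On them $\dd$ acts as the odd derivation
\[
\phi\mapsto D\phi,\qquad D\phi\mapsto F\phi,\qquad F\mapsto0 .
\]
Identities are understood formally, that is, as valid in every dimension. A \emph{Higgs--Chern--Pontryagin} (HCP) density is a closed invariant polynomial $\cC$ of form degree $d+1$. By \eqref{trans}, every descendant is one.

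Let $\kappa$ be the odd derivation with $\kappa(D\phi)=\phi$ and $\kappa\phi=\kappa F=0$. Then $\dd\kappa+\kappa\dd$ multiplies a term by its Higgs degree. Write $\cC=P(F)+\sum_{w\ge1}\cC_w$, with $\cC_w$ of Higgs degree $w$. It follows that
\begin{equation}\label{HCS}
\cC=\dd\Omega,\qquad \Omega=\Omega_{\rm CS}[P]+\sum_{w\ge1}\frac1w\,\kappa\,\cC_w ,
\end{equation}
where $\Omega_{\rm CS}[P]$ is the usual Chern--Simons form of $P$. That form is absent for even $d$. The remaining terms are gauge invariant, which accounts for the difference between odd and even dimensions observed in \cite{RT}.

Thus the Higgs dependent HCP densities correspond bijectively to the Higgs dependent invariant $d$-forms modulo exact ones. The problem is to decide which of them are descendants.

\subsection{The spherical terms in all dimensions}

Let $S_{m,k,l}(U_1,U_2,U_3)$ be the sum of all words with $m$ letters $U_1$, $k$ letters $U_2$ and $l$ letters $U_3$. It is zero unless $m,k,l$ are non-negative integers. Define
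\begin{equation}\label{Lambda}
\Lambda_w^{(d)}=\sum_k(-1)^{k(k+1)/2}\,\Tr\gamma\,\Phi\,
S_{\frac{d-k}2,\,k,\,\frac{w-1-k}2}(F,D\Phi,\Phi^2).
\end{equation}
These forms depend on neither $n$ nor $\eta$.

\begin{theorem}
Up to a nonzero constant depending only on $n$, $N$ and $\eta$, the descendant of \eqref{sphere} is
\begin{equation}\label{Cnd}
\cC^{(n,d)}=\sum_k(-1)^{k(k-1)/2}\,\Tr\gamma\,
S_{\frac{d+1-k}2,\,k,\,\frac{N-k}2}(F,D\Phi,\eta^2+\Phi^2).
\end{equation}
It equals $\dd\Omega^{(n,d)}$, where
\begin{equation}\label{Ond}
\Omega^{(n,d)}=\binom n{N/2}\eta^N\,\Omega_{\rm CS}
+\sum_{0\le j<N/2}\frac{n}{N-2j}\binom{n-1}j\,\eta^{2j}\,\Lambda^{(d)}_{N-2j}.
\end{equation}
Here $\dd\Omega_{\rm CS}=\Tr\gamma F^{(d+1)/2}$, and the first term is omitted for even $d$.
\end{theorem}

\Proof
The form $\theta^N$ is a nonzero multiple of $\Gamma_1\cdots\Gamma_N$ times the volume form. This matrix is a nonzero scalar for odd $N$. For even $N$ it takes opposite nonzero values on $\Sigma_\pm$. Hence $\int\Tr_W(U\theta^N)$ is a fixed nonzero multiple of $\Tr_E\gamma U$.

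Expand $\cF^n$ using \eqref{sphere}, and move every $\theta$ to the right. A word with $k$ letters $D\Phi\,\theta$ acquires the sign $(-1)^{k(k-1)/2}$. This proves \eqref{Cnd}, whose value at $\Phi=0$ gives the first term of \eqref{Ond}.

For the other terms apply \eqref{trans} with $\cF_t=F+tD\Phi\,\theta+(\eta^2+t^2\Phi^2)\theta^2$. The extra $\theta$ in $\Psi$ changes the sign to $(-1)^{k(k+1)/2}$. The central letter $\eta^2\theta^2$ can be chosen $j$ times in $\binom{n-1}j$ ways. Such a term has Higgs degree $N-2j$, so the $t$ integral gives $1/(N-2j)$.
\done

If $\theta$ is replaced by an odd symbol of square one, $\cF-\eta^2$ becomes the curvature of Quillen's superconnection \cite{Q}. For a fixed matrix field $\Phi$, the whole spherical tower therefore contains just one form $\Lambda_w^{(d)}$ for each $w\equiv d+1\pmod 2$. It may seem from this that spherical descendants are very special. The freedom in \eqref{affine} shows otherwise.

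\subsection{Every HCS term descends from the sphere}

\begin{theorem}
Fix $G$, $Y$ and $\eta>0$, and let $N=2n-d-1\ge1$. Let $\cC$ be a real HCP density of form degree $d+1$ with no Higgs independent part. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cC$ is the Higgs dependent part of a descendant of \eqref{CP} over some $K^N$.
\item[(ii)] $\cC$ has Higgs degree at most $N$.
\item[(iii)] $\cC=\int_{S^N}\ch_n(\cF)$ for a single connection of the form \eqref{sphere}, \eqref{affine}, with $E$ finite dimensional.
\end{enumerate}
For odd $d$, the Higgs independent terms that can be added to $\cC$ in (iii) are exactly the differences $\ch_{(d+1)/2}(F_{E'})-\ch_{(d+1)/2}(F_{E''})$, with $E',E''$ representations of $G$.
\end{theorem}

\Proof
Section 2 gives (iii)$\Rightarrow$(i)$\Rightarrow$(ii). For even $N$ one has $\int_{S^N}\ch(\Sigma_\pm)=\pm1$ with a suitable orientation \cite{ABS}. By \eqref{pure}, the Higgs independent part of a spherical descendant is then a difference of the stated kind. A direct summand with $\Phi=0$ shifts it by any such difference. It therefore remains only to realise $\cC$ as the Higgs dependent part, assuming (ii).

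\medskip\noindent\emph{Step 1: reduction to degree $N$.}
By \eqref{HCS}, $\cC=\dd\sum_{w=1}^N\Omega_w$ with $\Omega_w$ invariant of Higgs degree $w$. Adjoin a singlet $\phi^0$ to $Y$. The density $\dd\sum_w(\phi^0)^{N-w}\Omega_w$ is homogeneous of Higgs degree $N$, and reduces to $\cC$ at $\phi^0=1$. The same substitution turns a linear $\Phi$ into one of the form \eqref{affine}. We may thus assume that $\cC$ is homogeneous of degree $N$, and look for $\Phi=X(\phi)$.

\medskip\noindent\emph{Step 2: reduction to a spanning statement.}
Let $\mathcal S$ be the set of Higgs dependent parts of the descendants given by pairs $(E,X)$. Direct sums show that $\mathcal S$ is closed under addition. It is closed under change of sign, by $X\to-X$ for odd $N$ and by $\gamma\to-\gamma$ for even $N$.

The pair $(E,\lambda X)$ gives $\sum_{w=1}^N\lambda^w\cC_w(E,X)$. Hence the vectors $u\in\mathbb R^N$ with $\sum_wu_w\cC_w(E,X)\in\mathcal S$ form a subgroup that contains all vectors $u_w=\lambda_1^w+\dots+\lambda_N^w$. The Jacobian of these power sums is a nonzero multiple of a Vandermonde determinant. So the subgroup contains an open set, and equals $\mathbb R^N$. In particular, $\mathcal S$ contains the real span of all the top parts $\cC_N(E,X)$.

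These top parts are real, so it suffices to find $\cC$ in their complex span. Now $\cC_N(E,X)$ is a polynomial in $X$. The anti-Hermitian maps are a real form of the space of all equivariant linear maps $Y\to\End E$ (anticommuting with $\gamma$ if $N$ is even). The complex span is therefore unchanged if we drop anti-Hermiticity, and we do so. Up to a nonzero constant, $\cC_N(E,X)$ is the right side of \eqref{Cnd} with $\eta=0$.

\medskip\noindent\emph{Step 3: the leading term of $\cC$.}
Let $m$ be the lowest power of $F$ in $\cC$, and let $\cC'$ be the part of that order. It has $k=d+1-2m$ factors $D\phi$, with $k\le N$ and $k\equiv N\pmod2$.

Let $\dd_0$ be the derivation sending $\phi$ to $D\phi$ and killing $D\phi$ and $F$. From $\dd\cC=0$ we get $\dd_0\cC'=0$, so $\cC'=N^{-1}\dd_0\kappa\cC'$. In particular $k\ge1$. Homogeneous polynomials are spanned by powers of linear forms. Hence $\cC'$ is a sum of terms
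\begin{equation}\label{basic}
P(F)\,\ell_1^{\,N-k}\,D\ell_k\cdots D\ell_2\,D\ell_1 ,
\end{equation}
where the $\ell_i$ are linear in $\phi$ and $P$ has degree $m$. The individual terms need not be invariant.

Arrange sites $1,\dots,N$ on a circle. Consider its tilings by $k$ single sites and $(N-k)/2$ adjacent pairs. Given a tiling, put $\chi_a=D\phi$ if site $a$ is single, and $\chi_a=\phi$ otherwise. Put $\epsilon=(-1)^{N-1}$ if a pair joins site $N$ to site $1$, and $\epsilon=1$ otherwise. For a complex tensor $T\in{\rm Sym}^m\mathfrak g^*\otimes(Y^*)^{\otimes N}$ define
\begin{equation}\label{Pi}
\Pi(T)=\sum_{\rm tilings}\epsilon\;T_{i_1\dots i_N}(F)\,\chi_N^{i_N}\cdots\chi_1^{i_1}.
\end{equation}

Take $T=P\otimes\ell_1^{\otimes(N-k+1)}\otimes\ell_2\otimes\dots\otimes\ell_k$. Since $(D\ell_1)^2=0$, a tiling contributes only if the last $k-1$ sites are single, and such tilings exist. They all have $\epsilon=1$: for $k\ge2$ site $N$ is single, and for $k=1$ the number $N$ is odd. Each contributes exactly \eqref{basic}. Consequently $\cC'=\Pi(T)$ for some $T$. As $\Pi$ is equivariant, averaging over $G$ makes $T$ invariant.

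\medskip\noindent\emph{Step 4: construction of $E$ and $X$.}
By the Peter--Weyl theorem, the finite dimensional representations of $G$ separate the elements of the enveloping algebra of $\mathfrak g$. Choose a unitary representation $(E_0,\rho)$ that is injective on the elements of order at most $m$. By the Poincar\'e--Birkhoff--Witt theorem, $x^j\mapsto\rho(x)^j$ embeds $\bigoplus_{j\le m}{\rm Sym}^j\mathfrak g_{\mathbb C}$ in $\End E_0$. The dual map is onto, and has an equivariant right inverse because $G$ is compact. This gives an equivariant multilinear map $\iota:Y^N\to\End E_0$ with
\begin{equation}\label{iota}
\tr\big(\iota(y_1,\dots,y_N)\,\rho(x)^j\big)=\delta_{jm}\,T(x;y_1,\dots,y_N),\qquad0\le j\le m .
\end{equation}

Put $E_j=E_0\otimes Y_{\mathbb C}^{\otimes j}$ and $E=\bigoplus_{j=0}^{N-1}E_j$. For even $N$ let $\gamma=(-1)^j$ on $E_j$. Let $X(\phi)$ shift the blocks cyclically:
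\begin{align*}
X(\phi)\,u&=u\otimes\phi &&(u\in E_j,\ j\le N-2),\\
X(\phi)\,(u\otimes y_1\otimes\dots\otimes y_{N-1})&=\iota(y_1,\dots,y_{N-1},\phi)\,u&&(u\in E_0).
\end{align*}

Every word in $\cC_N(E,X)$ has $N$ Higgs factors. It goes once round the blocks and contains $\iota$ exactly once. Split each $F$ into $\rho(F)$ and its action on the factors $Y_{\mathbb C}$. The operator $\rho(F)$ commutes with everything except $\iota$, so cyclicity of the trace collects all its copies into one power. By \eqref{iota}, terms with fewer than $m$ copies of $\rho(F)$ vanish.

Thus $\cC_N(E,X)$ has no terms of order below $m$ in $F$. At order $m$ every $F$ acts as $\rho(F)$, and the $\binom nm$ placements of these letters contribute equally. The remaining word in $D\Phi$ and $\Phi^2$, together with its starting block, is the same thing as a tiling with one of its $n-m$ tiles marked. The trace with $\gamma$ is invariant under cyclic rotation of these letters, since $k\equiv N\pmod 2$. If a pair joins $N$ to $1$, one further rotation by a single $\Phi$ is needed to start at $E_0$, and this produces $\epsilon$. The order $m$ part of \eqref{Cnd} at $\eta=0$ is therefore
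\[
(-1)^{k(k-1)/2}\binom nm(n-m)\,\Pi(T).
\]
This is a nonzero multiple of $\cC'$, because $n-m=(N+k)/2>0$.

Subtracting a multiple of $\cC_N(E,X)$ from $\cC$ leaves a closed invariant form of Higgs degree $N$ whose lowest power of $F$ exceeds $m$. Steps 3 and 4 apply equally to complex forms. Since $2m\le d+1$, repeating them ends after finitely many steps.
\done

An HCP density of Higgs degree $w\geq1$ thus first appears at $n=\lceil(d+w+1)/2\rceil$, whatever the gauge group. The theorem includes products of traces and invariants built with $\varepsilon$ tensors. We have not tried to minimise the representation $E$.

\subsection{HCS terms in the defining representation}

We now restrict to the descents \eqref{defining}. Let $\cL_w^d$ be the complex span of the $d$-forms that are single traces of words in $F_v$, $\Phi_a$, $D\Phi_a$ of Higgs degree $w\ge1$, modulo exact ones. Traces are subject only to graded cyclicity, as is appropriate for formulas valid at all ranks $r_v$. The completeness statements below then also hold at each fixed rank.

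Let $p_j$ be the number of closed paths of length $j$ in the quiver, with a marked starting point. With $\varphi$ denoting Euler's function, define $b_w^\pm(q)$ by
\begin{equation}\label{count}
\sum_{q\ge0}b_w^\pm(q)\,z^q=\frac1{w(1+z)}\sum_{j\mid w}
\frac{(\pm1)^{w-w/j}\,\varphi(j)\,p_{w/j}}{\big(1+(-z)^j\big)^{w/j}} .
\end{equation}

\begin{theorem}
Let $1\le w\le N=2n-d-1$. Let $\mathcal D\subset\cL_w^d$ be spanned by the degree $w$ parts of the HCS densities of all defining descents, over all $K^N$.
\begin{enumerate}
\item[(a)] If $N\ge d+w$, then $\mathcal D=\cL_w^d$. This space has dimension $b_w^+(d)$.
\item[(b)] If $N\le d+w$, then $\dim\mathcal D=b_w^-(N-w)$.
\item[(c)] Translation invariant descents over $T^N$ already span $\mathcal D$. Moreover, every real single trace density with Higgs degrees between $1$ and $N-d$ is, up to an exact form, the HCS density of one such descent.
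\item[(d)] If $w\ge3$ and the quiver has a closed path of length $w$ without rotational symmetry, then $\mathcal D=\cL_w^d$ only if $N\ge d+w$.
\end{enumerate}
\end{theorem}

\Proof
Put $e=N-w$. Let $\cB$ be the space of traces of words in $R_v$, $\theta_a$, $\nabla\theta_a$, of form degree $N$ and degree $w$ in the $\theta$'s, modulo exact ones. By Stokes' theorem, each descent defines a linear functional $\int_K$ on $\cB$.

By \eqref{trans}, the degree $w$ part of the HCS density is a fixed nonzero multiple of the degree $w$ part of $\int_K\Tr\Psi\cF^{n-1}$. Each term factorises into a spacetime trace and an internal trace. The density is therefore the image of $\int_K$ under a linear map
\[
\mathcal M:\cB^*\longrightarrow\cL_w^d
\]
that does not depend on the descent.

\medskip\noindent\emph{Step 1: reduction to one cycle.}
Consider a cycle of $w$ distinct arrows, and words containing each arrow once. Denote the corresponding spaces and map by $M:B^*\to L$.

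A spacetime word is a product of $w$ blocks $F^m\Phi_a$ or $F^mD\Phi_a$. For each $a$ there is one block in every form degree, so the words have generating function $(1-z)^{-w}$. The homotopy $\kappa$ makes this complex acyclic. Passing to the quotient by exact forms therefore divides the generating function by $1+z$. The same argument applies to the blocks $R^m\theta_a$ and $R^m\nabla\theta_a$, with every degree shifted by one. Hence
\begin{equation}\label{cq}
\dim L=c_d,\qquad\dim B=c_e,\qquad\sum_qc_qz^q=\frac1{(1+z)(1-z)^w}.
\end{equation}

The group $\mathbb Z_w$ rotates the cycle, and $M$ is equivariant. Let $\mathcal P$ be the permutation representation of $\mathbb Z_w$ on the marked closed paths of length $w$ in the given quiver. Substitution of a path for the cycle, followed by averaging over rotations, identifies
\[
\cL_w^d=(L\otimes\mathcal P)^{\mathbb Z_w},\qquad
\cB^*=(B^*\otimes\mathcal P)^{\mathbb Z_w}.
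\]
The spacetime and internal traces follow the same path. So $\mathcal M$ is, up to a nonzero factor, the restriction of $M\otimes1$ to invariants. It is injective if $M$ is, and surjective if $M$ is.

A rotation of order $j$ fixes $p_{w/j}$ marked paths. On spacetime words its trace, weighted by $z^{\rm degree}$, is
\[
\Big(\sum_{q\ge0}(-1)^{q(j-1)}z^{qj}\Big)^{w/j}=\big(1+(-z)^j\big)^{-w/j}.
\]
Internal blocks have the opposite parity, which adds the factor $(-1)^{w-w/j}$. Averaging over $\mathbb Z_w$ and dividing by $1+z$ gives
\begin{equation}\label{dims}
\dim\cL_w^d=b_w^+(d),\qquad\dim\cB=b_w^-(e).
\end{equation}

\medskip\noindent\emph{Step 2: constant fields.}
Make the substitutions
\[
F=A^2,\qquad D\Phi_a=[A,\Phi_a],\qquad R=\omega^2,\qquad\nabla\theta_a=\omega\theta_a+\theta_a\omega .
\]
They turn exact forms into traces of graded commutators, which vanish. They therefore define linear maps $L\to L_0$ and $B\to B_0$ into the spaces with bases
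\[
\Tr A^{m_1}\Phi_1\cdots A^{m_w}\Phi_w\quad\Big(\sum m_a=d\Big),\qquad
\tr\omega^{l_1}\theta_1\cdots\omega^{l_w}\theta_w\quad\Big(\sum l_a=e\Big).
\]
Under these substitutions $\cF=\cA^2$. The image $M_0\in L_0\otimes B_0$ of $M\in L\otimes B$ is thus proportional to the corresponding component of
\[
\sum_{j_1,\dots,j_w}\Tr\,(A+\omega)^{j_1}\Phi_1\theta_1\cdots(A+\omega)^{j_w}\Phi_w\theta_w .
\]

Since $A$ and $\omega$ anticommute, $\sum_j(A+\omega)^j=(1+A+\omega)/(1-A^2-\omega^2)$. In the $a$-th slot, record $A^2,\omega^2$ by commuting variables $x_a,y_a$ of degree two. Record a leftover $A$ or $\omega$ by a Grassmann variable $\alpha_a$ or $\beta_a$ of degree one.

Now move all the $A$'s to the left. Passing the $\omega$'s gives the same sign as moving the $\alpha$'s past the $\beta$'s. Passing the $\theta$'s gives $(-1)^{\sum(a-1)m_a}$, which we absorb in the basis of $L_0$. So $M_0$ is the coefficient matrix of
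\begin{equation}\label{kernel}
\prod_{a=1}^w\frac{1+\alpha_a+\beta_a}{1-x_a-y_a},
\end{equation}
with factors in increasing order of $a$. Its rows are the monomials of degree $d$ in $(x,\alpha)$, and its columns are those of degree $e$ in $(y,\beta)$.

In Section \ref{rank} we prove that
\begin{equation}\label{maxrank}
\operatorname{rank}M_0=c_{\min(d,e)}\qquad\text{whenever $d+e+w$ is odd.}
\end{equation}
The parity condition holds here, since $d+e+w=2n-1$. As $\operatorname{rank}M\ge\operatorname{rank}M_0$, comparison with \eqref{cq} shows that $M$ is surjective for $e\ge d$ and injective for $e\le d$. The same is then true of $\mathcal M$.

For $e\le d$, \eqref{maxrank} also shows that $B\to B_0$ is injective. This map does not depend on $d$, so it is always injective.

\medskip\noindent\emph{Step 3: realisation on the torus.}
By the last remark and Step 1, every functional on $\cB$ is induced by a functional on the graded cyclic words in $\omega_v,\theta_a$ of length $N$ and degree $w$ in the $\theta$'s.

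Take one nonzero such word. Introduce $N$ basis vectors, placed in the spaces $V_v$ at the successive vertices that the word visits. Starting from zero fields, add $E_{i,i+1}\dd y^i$ to the field named by the $i$-th letter. Here $y^i$ are coordinates on $T^N$, and $E_{i,i+1}$ is a matrix unit with indices modulo $N$. A nonzero integrated trace must use every $\dd y^i$ once, in cyclic order. Hence $\int_{T^N}\tr$ is nonzero on the chosen cyclic word and zero on all the others, including those of other degrees in the $\theta$'s. These functionals span $\cB^*$.

The functionals depend polynomially on the constant matrices. Imposing the Hermiticity conditions, which define a real form, does not change their complex span. Thus $\mathcal D$ is the image of $\mathcal M$, and torus descents span it. Together with \eqref{dims}, this proves (a), (b) and the first part of (c).

The HCS densities of unitary torus descents form a real vector space. Indeed, direct sums add them, and multiplying all $\dd y^1$ components by a real number multiplies them by that number. They are real, and \eqref{pure} vanishes for them. We have shown that their complex span contains $\cL_w^d$ for each $w\le N-d$. Taking real parts proves the rest of (c).

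Finally, a path without rotational symmetry contributes a regular representation to $\mathcal P$, and hence a direct summand $M$ to $\mathcal M$. For $w\ge3$ the $c_q$ are strictly increasing, because their differences are the positive coefficients of $1/\big((1+z)(1-z)^{w-1}\big)$. So $M$ is not surjective if $e<d$. This proves (d).
\done

\subsection{The rank of the descent}\label{rank}

It remains to prove \eqref{maxrank}. Write $w=2h+1$ or $w=2h+2$, and consider the graded algebra
\[
\cH=\mathbb R[t_1,\dots,t_w]\otimes{\textstyle\bigwedge}[\xi_1,\dots,\xi_{2h}],\qquad\deg t_a=2,\quad\deg\xi_i=1 .
\]
Put $\tau=\sum_at_a$ and $\sigma=\sum_i\xi_{2i-1}\xi_{2i}$. Let $[u]$ be the coefficient of $\xi_1\cdots\xi_{2h}$ in $u$, and define
\[
I(f\otimes u)=[\,u\exp\sigma\,]\int_{\mathbb R_+^w}f(t)\exp(-\tau)\,\dd t .
\]

\begin{lemma}
If $p\le q$ and $p\equiv q\pmod2$, the pairing $(U,U')\mapsto I(UU')$ on $\cH_p\times\cH_q$ has rank $\dim\cH_p$.
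\end{lemma}

\Proof
We use the Lefschetz decomposition \cite[Section 1.2]{H}. For $s\le h$, let $P_s$ be the kernel of $\sigma^{h-s+1}$ in exterior degree $s$. The exterior algebra is the direct sum of the spaces $\sigma^iP_s\cong P_s$ with $0\le i\le h-s$. The form $\langle u,u'\rangle=[uu'\sigma^{h-s}]$ is nondegenerate on $P_s$.

For $u\in P_s$ and $u'\in P_{s'}$, the definition of these spaces gives $[\sigma^kuu'\exp\sigma]=0$ if $s\ne s'$. If $s=s'$, this coefficient is $\langle u,u'\rangle/(h-s-k)!$, read as zero when $k>h-s$.

Give the homogeneous polynomials of each degree the positive definite product $\int_\Delta ff'$, where $\Delta$ is the simplex $\tau=1$, $t_a\ge0$, with measure $\dd t_1\cdots\dd t_{w-1}$. Let $H_r$ be the orthogonal complement of the multiples of $\tau$ in degree $r$. Different $H_r$ are orthogonal on $\Delta$. For homogeneous $f$,
\[
\int_{\mathbb R_+^w}f\exp(-\tau)\,\dd t=(\deg f+w-1)!\int_\Delta f .
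\]

The space $\cH_p$ is the direct sum of the spaces
\[
\tau^{(p-s)/2-r-i}H_r\otimes\sigma^iP_s,\qquad s\equiv p\!\!\pmod 2,\qquad
0\le i\le\nu=\min\Big(h-s,\frac{p-s}2-r\Big).
\]
The space $\cH_q$ decomposes in the same way, with an index $j$ whose range contains $0,\dots,\nu$. The pairing is block diagonal in $(r,s)$. Each block is the tensor product of the nondegenerate forms on $H_r$ and $P_s$ with the matrix
\[
\frac{(a-i-j)!}{(b-i-j)!}=g!\binom{a-i-j}{g},\qquad
a=\frac{p+q}2-s+w-1,\quad b=h-s,\quad g=a-b .
\]
Here $\nu\le b$, $\nu\le g$ and $2\nu\le a$. It suffices to show that the square submatrix $0\le i,j\le\nu$ is invertible.

Take successive differences of its rows. By Pascal's rule, this replaces the binomial coefficient by
\[
\binom{a-i-j}{g-i}=\frac{(a-i-j)!}{(g-i)!\,(b-j)!}.
\]
After removing the nonzero row and column factors, we are left with
\[
(a-i-j)!=\int_0^\infty t^{-i}\,t^{-j}\,t^a\exp(-t)\,\dd t .
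\]
This is the Gram matrix of linearly independent functions, so it is positive definite.
\done

To apply the lemma, put $\psi_a=\alpha_a+\beta_a$ and $s_a=\psi_1+\dots+\psi_a$. Induction on $w$ gives
\[
\prod_{a=1}^w(1+\psi_a)=(1+s_w)\exp\sum_{a=1}^{w-1}s_as_{a+1}.
\]
Since $d+e+w$ is odd, we need the even part for $w=2h+1$ and the odd part for $w=2h+2$. These parts are $\exp Q$ and $s_w\exp Q$ respectively, where
\[
Q=\sum_{i=1}^h(s_{2i-1}-s_{2i+1})\,s_{2i}=\sum_{i=1}^h\zeta_{2i-1}\zeta_{2i}.
\]
The linear forms $\zeta_{2i-1}=s_{2i-1}-s_{2i+1}$ and $\zeta_{2i}=s_{2i}$ are independent of one another and of $s_w$. Use them and $s_w$ as coordinates, completed to a basis if necessary, and make the same change among the $\alpha$'s and among the $\beta$'s.

In these coordinates, the coefficient of $\alpha^J\beta^{J'}$ in $\exp Q$ is $[\xi^J\xi^{J'}\exp\sigma]$. For multi-indices $m,l$, the coefficient of $x^my^l$ in $\prod_a(1-x_a-y_a)^{-1}$ is
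\[
\frac{(m+l)!}{m!\,l!}=\frac1{m!\,l!}\int_{\mathbb R_+^w}t^{m+l}\exp(-\tau)\,\dd t .
\]

For odd $w$, the matrix $M_0$ is therefore the pairing of the lemma on $\cH_d\times\cH_e$, apart from zero rows and columns and a change of bases. In this case $\dim\cH_q=c_q$, and \eqref{maxrank} follows.

For even $w$, the factor $s_w$ is the sum of one $\alpha$ coordinate and one $\beta$ coordinate. It splits $M_0$ into the pairings on $\cH_{d-1}\times\cH_e$ and $\cH_d\times\cH_{e-1}$. Here $d\ne e$, so the total rank is $\dim\cH_q+\dim\cH_{q-1}$ with $q=\min(d,e)$. This equals $c_q$, and \eqref{maxrank} is proved.

\subsection{Examples}

The first cases of \eqref{Ond} in $2+1$ and $3+1$ dimensions are
\begin{align}
\Omega^{(3,4)}&=3\Tr\Phi F^2,\\
\Omega^{(3,3)}&=3\eta^2\,\Omega_{\rm CS}-\tfrac32\Tr\gamma\,[\Phi,D\Phi]F,\\
\Omega^{(4,4)}&=12\eta^2\Tr\Phi F^2+\tfrac43\Tr\big(2\Phi^3F^2+\Phi F\Phi^2F\big)\nonumber\\
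&\quad-\tfrac43\Tr\big(\Phi\,D\Phi\,D\Phi-D\Phi\,\Phi\,D\Phi+D\Phi\,D\Phi\,\Phi\big)F,\label{44}\\
\Omega^{(4,3)}&=6\eta^4\,\Omega_{\rm CS}-6\eta^2\Tr\gamma\,[\Phi,D\Phi]F\nonumber\\
&\quad+\Tr\gamma\big(\Phi^2D\Phi\,\Phi-\Phi\,D\Phi\,\Phi^2-2[\Phi^3,D\Phi]\big)F+\Tr\gamma\,\Phi(D\Phi)^3.\label{43}
\end{align}
With $F=\frac12F_{\mu\nu}\dd x^\mu\dd x^\nu$, these agree with \cite{RT,T15} up to overall normalisation, except that the last term of \eqref{43} is absent there. That term is needed. At $A=0$ all the other terms vanish, whereas $\cC^{(4,3)}=\Tr\gamma(\dd\Phi)^4$. For the isovector field this is a nonzero multiple of $\dd\phi^1\dd\phi^2\dd\phi^3\dd\phi^4$.

For an example of Theorem 2, let $\phi$ be a column vector in any unitary representation $\mathbb C^r$ of $G$. Take $E=\mathbb C^r\oplus\mathbb C$, with trivial action on the second summand, and
\[
\Phi=i(\mu+J),\qquad J=\begin{pmatrix}0&\phi\\ \phi^\dagger&0\end{pmatrix},\qquad\mu\in\mathbb R .
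\]
Traces odd in $J$ vanish, and so does $\Tr JFJF$. Furthermore,
\[
\Tr DJ\,DJ\,F=\Tr J^2F^2+\dd\Tr J\,DJ\,F .
\]
Up to closed forms, \eqref{44} becomes
\begin{equation}
\Omega^{(4,4)}\simeq-8i\mu\;\phi^\dagger F\wedge F\,\phi .
\end{equation}
This covers a fundamental Higgs field, and also the Abelian Higgs model in $3+1$ dimensions. The restriction of Abelian HCS terms to odd dimensions in \cite{T15} is thus a property of the embedding chosen there.

For an example of Theorem 3, take one adjoint Higgs field, so that $p_j=1$, and let $d=4$. Expansion of \eqref{count} gives the following numbers of independent HCS terms in the defining representation.
\[
\begin{array}{l|ccccc}
 &w=1&w=2&w=3&w=4&w=5\\ \hline
\text{spherical tower \eqref{Ond}, all }n&1&0&1&0&1\\ \hline
\text{all }K^1\ (n=3)&1&0&0&0&0\\
\text{all }K^3\ (n=4)&1&1&1&0&0\\
\text{all }K^5\ (n=5)&1&1&2&1&1\\
\text{all }K^7\ (n=6)&1&2&3&4&3\\
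\text{all }K^9\ (n=7)&1&2&3&6&10\\ \hline
\dim\cL^4_w&1&2&3&6&10
\end{array}
\]

The space $\cL_2^4$ has the basis $\Tr\Phi^2F^2$, $\Tr\Phi F\Phi F$. Taking $\theta$ to be the standard contact form on $S^3$, with a trivial line bundle, gives the combination
\[
2\Tr\Phi^2F^2+\Tr\Phi F\Phi F .
\]
The same combination arises on $S^3\times S^2$ with a monopole bundle on $S^2$. By the table, no defining descent with $n\le5$ produces any other quadratic term. Hence $\Tr\Phi^2F^2$ by itself requires $n=6$ in the defining representation, while Theorem 2 obtains it at $n=4$ from a larger representation.

\begin{thebibliography}{99}
\bibitem{RT} E.~Radu and T.~Tchrakian, \emph{New Chern-Simons densities in both odd and even dimensions}, arXiv:1101.5068.
\bibitem{T10} D.~H.~Tchrakian, J.\ Phys.\ A {\bf 44} (2011) 343001 [arXiv:1009.3790].
\bibitem{T15} D.~H.~Tchrakian, \emph{Higgs- and Skyrme-Chern-Simons densities in all dimensions}, arXiv:1505.05344.
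\bibitem{SV} R.~J.~Szabo and O.~Valdivia, \emph{Covariant quiver gauge theories}, arXiv:1404.4319.
\bibitem{NRT} F.~Navarro-L\'erida, E.~Radu and D.~H.~Tchrakian, arXiv:1311.3950.
\bibitem{NT} F.~Navarro-L\'erida and D.~H.~Tchrakian, arXiv:1412.4654.
\bibitem{CS} S.-S.~Chern and J.~Simons, Ann.\ Math.\ {\bf 99} (1974) 48.
\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Supersymmetry and Equivariant de Rham Theory}, Springer (1999).
\bibitem{Ko} M.~Kontsevich, \emph{Formal (non)-commutative symplectic geometry}, in The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser (1993).
\bibitem{Q} D.~Quillen, Topology {\bf 24} (1985) 89.
\bibitem{KS} H.~Kanno and S.~Sugimoto, \emph{Anomaly and superconnection}, arXiv:2106.01591.
\bibitem{Ra} J.-L.~Raymond, M.~J\"arvinen, E.~Kiritsis, F.~Nitti and E.~Pr\'eau, arXiv:2607.24915.
\bibitem{M} R.~C.~Myers, JHEP {\bf 9912} (1999) 022 [hep-th/9910053].
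\bibitem{SS} J.~Simons and D.~Sullivan, \emph{Structured vector bundles define differential K-theory}, arXiv:0810.4935.
\bibitem{PT} V.~P.~Pingali and L.~A.~Takhtajan, \emph{On Bott-Chern forms and their applications}, arXiv:1102.1105.
\bibitem{Sch} A.~S.~Schwarz, Commun.\ Math.\ Phys.\ {\bf 56} (1977) 79.
\bibitem{ABS} M.~F.~Atiyah, R.~Bott and A.~Shapiro, Topology {\bf 3}, Suppl.~1 (1964) 3.
\bibitem{H} D.~Huybrechts, \emph{Complex Geometry: An Introduction}, Springer (2005).
\end{thebibliography}
\end{document}
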